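\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Zl}{\mathbb{Z}_{(p)}}
\newcommand{\Zpr}{\mathbb{Z}/p^r}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cW}{\mathcal{W}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tors}{Tors}

\begin{document}

\title{Torsion of every order in the homotopy groups of co-$H$-spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

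\subjclass[2020]{Primary 55Q52, 55P45; Secondary 55Q15, 55Q50, 20G05}

\begin{abstract}
Huang and Theriault conjectured that the homotopy groups of a rationally hyperbolic finite complex contain exponentially many $\Zpr$-summands, for every prime $p$ and every $r$. We prove this at each odd prime $p$ for co-$H$-spaces, and in particular for suspensions, whose homology has no $p$-torsion. The prime is not required to be large. We obtain a lower bound of the form $\kappa\varphi^N/N$, where $\varphi$ depends only on the dimensions of the two lowest cells. The examples include the suspensions of projective spaces, complex Grassmannians, Milnor hypersurfaces and unitary groups.
\end{abstract}

\maketitle

\section{Introduction}

Let $Y$ be a simply connected finite $CW$-complex. Each group $\pi_i(Y)$ is a finite sum of cyclic groups. For a prime $p$ and $r\geq 1$, we write $\rank_{\Zpr}(\pi_i(Y))$ for the number of summands of order exactly $p^r$.

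If there are infinitely many infinite cyclic summands in total, then $Y$ is called \emph{rationally hyperbolic}, and F\'elix, Halperin and Thomas \cite{FHT} gave an exponential asymptotic formula for their number. By analogy, Huang and Wu \cite{HW} call $Y$ \emph{$\Zpr$-hyperbolic} if
\[
\liminf_{N\to\infty}\frac1N\log\sum_{i\leq N}\rank_{\Zpr}(\pi_i(Y))>0.
\]
Huang and Theriault proposed that the first kind of growth forces the second. This strengthens the hyperbolic half of Moore's conjecture.

\begin{conjecture}[{\cite[Conjecture 1.6]{HT}}]\label{conj}
A rationally hyperbolic simply connected finite $CW$-complex is $\Zpr$-hyperbolic for all primes $p$ and all $r\geq1$.
\end{conjecture}

Boyde \cite{Boy1} proved the conjecture for a wedge of two spheres. As far as we know, every other case in which all values of $r$ have been obtained is deduced from this one, by finding $\Omega(S^a\vee S^b)$ as a retract of $\Omega Y$. Such retracts are often available only at large primes; see \cite{HT,Hua} and, most recently, \cite{BCHST}. Particular values of $r$ can also be obtained from Moore spaces \cite{HW,ZP,Boy2}.

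Spherical retracts need not exist. The mod $3$ reduced cohomology of $\Sigma\mathbb{H}P^3$ is free over the Hopf algebra $\mathbb{F}_3[P^1]/(P^1)^3$. The same then holds for $\Omega\Sigma\mathbb{H}P^3$ by the James splitting, so at the prime $3$ this space does not have the loop space of any simply connected sphere as a retract.

For suspensions without such retracts, the known results come from $K$-theory. Selick \cite{Sel} showed that a rationally hyperbolic torsion-free suspension has no homotopy exponent at odd primes, and Stanley \cite{Sta} extended this to all rationally hyperbolic finite suspensions. Boyde \cite{Boy1} combined Selick's method with free Lie algebras to get exponential growth of $p$-torsion under a $K$-theoretic hypothesis, and Boyde and Huang \cite{BH} made that growth explicit. These two results count the summands of all orders together. Similarly, the theorem of Burklund and Senger \cite[Corollary A.5]{BS} determines the growth rate of $\pi_*(Y)\otimes\Z/p$, but does not separate the orders.

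In this paper we prove Conjecture \ref{conj} for torsion-free co-$H$-spaces at odd primes. The case $p=2$, the case of torsion in homology, and the conjecture for general finite complexes are not settled here.

\subsection{Results for co-$H$-spaces}

Given integers $1\leq q_1\leq q_2$, we use the following notation throughout:
\begin{itemize}
\item $h=1$ if $q_1$ is even, and $h=3$ if $q_1$ is odd;
\item $k=hq_1+q_2$ and $g=\gcd(q_1,q_2)$;
\item $\varphi>1$ is the positive real root of $z^k-z^{k-q_1}-1$.
\end{itemize}

\begin{theorem}\label{main}
Let $p$ be an odd prime, and let $Y$ be a simply connected finite $CW$-complex whose localization at $p$ is a co-$H$-space. Suppose that $\widetilde H_*(Y;\Zl)$ is free of rank at least two, and let $q_1+1\leq q_2+1$ be the degrees of the two lowest elements of a homogeneous basis. Then for every $r\geq1$ there are $\kappa>0$ and an integer $N_0$ such that
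\[
\rank_{\Zpr}(\pi_N(Y))\geq\frac{\kappa}{N}\,\varphi^N
\]
for all $N\geq N_0$ with $N\equiv N_0 \pmod g$. If $\widetilde H_*(Y;\Zl)$ is concentrated in odd degrees, then $N_0$ may be taken to be even.
\end{theorem}

The outline of the proof is that of \cite{Boy1,BH}. We let a free Lie algebra act on a torsion class by Samelson products, detect the resulting classes with $K$-theory and an Adams operation $\psi$, and count them using the dominant root of a polynomial.

The new problem is to find one class to start from. It must generate a summand of order exactly $p^r$, and go on doing so after arbitrarily many brackets. We adjoin the entries of a generic matrix to the coefficients, which makes the action of $\psi$ on $K_*(Y)$ trivial. This moves the problem to the cokernel of $\psi-1$ on a single discrete valuation ring, where we show that every order occurs (Theorem \ref{dvr}). The elements found in this way lie in symmetric powers of $K_*(Y)$, whereas the topology supplies tensor powers. We pass from one to the other by tensoring with a Steinberg module (Lemma \ref{steinberg}).

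Two of these devices are borrowed. The use of $p$-th powers to raise the order of a Bockstein goes back to Browder \cite{Bro}. The use of Steinberg modules to split extensions comes from the theory of reductive groups \cite{Hab,CPSK}. For another application of modular representation theory to the homotopy groups of suspensions of low rank, see Beben and Wu \cite{BW}.

A co-$H$-space is rationally a wedge of spheres, so it is rationally hyperbolic exactly when its reduced homology has rank at least two. The homotopy groups of a sphere grow subexponentially \cite{BS}. Theorem \ref{main} therefore gives the following.

\begin{corollary}\label{equiv}
Let $p$ be an odd prime, and let $Y$ be a simply connected finite co-$H$-space whose homology has no $p$-torsion. The following are equivalent:
\begin{enumerate}
\item $Y$ is rationally hyperbolic;
\item $Y$ is $\Zpr$-hyperbolic for every $r\geq1$;
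\item $Y$ is $\Zpr$-hyperbolic for some $r\geq 1$. \qed
\end{enumerate}
\end{corollary}

\subsection{Applications}

Our first applications are to the spaces treated in \cite[Corollaries 1.8--1.10]{BH}. Let $\mathrm{Gr}_j(\mathbb{C}^n)$ be the Grassmannian, and let $H_{n,n'}\subset\mathbb{C}P^n\times\mathbb{C}P^{n'}$ be the Milnor hypersurface. For these spaces $(q_1,q_2)$ is $(2,4)$ and $(2,2)$ respectively.

\begin{corollary}\label{varieties}
Let $p$ be an odd prime and $r\geq1$. For each of the following spaces there is $\kappa>0$ such that, for all large $m$,
\begin{align*}
\rank_{\Zpr}(\pi_{2m}(\Sigma\mathrm{Gr}_j(\mathbb{C}^n)))&\geq\frac{\kappa}{m}\,\tau^m &&(n\geq3,\ 0<j<n),\\
\rank_{\Zpr}(\pi_{2m}(\Sigma H_{n,n'}))&\geq\frac{\kappa}{m}\Big(\frac{1+\sqrt5}{2}\Big)^m &&(n\geq2,\ n'\geq3),
\end{align*}
where $\tau>1.46$ is the real root of $z^3-z^2-1$. \qed
\end{corollary}

For $U(n)$ and $SU(n)$, the pair $(q_1,q_2)$ is $(1,3)$ and $(3,5)$ respectively. The corresponding polynomials are $z^6-z^5-1$ and $z^{14}-z^{11}-1$.

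\begin{corollary}\label{groups}
Let $p$ be an odd prime, $r\geq1$ and $n\geq3$. For all large $N$,
\[
\rank_{\Zpr}(\pi_N(\Sigma U(n)))>1.28^N\quad\text{and}\quad\rank_{\Zpr}(\pi_N(\Sigma SU(n)))>1.1^N.\qed
\]
\end{corollary}

The bounds of \cite{BH} for these spaces count all $p$-torsion summands, and the base of the exponential tends to $1$ as the dimension grows. Those above hold for each order separately, with a larger base that is independent of the dimension.

There are also consequences for spaces which are not co-$H$-spaces. Suppose that $\Sigma A\to X\to Z$ is a homotopy cofibration of simply connected spaces, and that $\Omega X\to\Omega Z$ has a right homotopy inverse. Beben and Theriault \cite[Proposition 3.5]{BT} showed that
\[
\Omega X\simeq\Omega Z\times\Omega\big((\Omega Z\wedge\Sigma A)\vee\Sigma A\big),
\]
so $\Omega\Sigma A$ is a retract of $\Omega X$. The next corollary follows. At odd primes, it removes from \cite[Theorem 1.8(1)]{Hua} the requirement that $p$ be large relative to the dimension of $A$.

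\begin{corollary}\label{inert}
Let $p$ be an odd prime, and let $\Sigma A\to X\to Z$ be a homotopy cofibration of simply connected finite complexes, with $A$ connected and finite. Suppose that $\Omega X\to\Omega Z$ has a right homotopy inverse at $p$, and that $\widetilde H_*(A;\Zl)$ is free of rank at least two. Then $X$ is $\Zpr$-hyperbolic for every $r\geq 1$. \qed
\end{corollary}

Section \ref{algebra} contains the algebra. Subsections \ref{derivations}--\ref{tensors} construct the initial class, and Subsection \ref{lie} deals with brackets and counting. Theorem \ref{main} is proved in Section \ref{topology}. From now on $p$ is an odd prime, and $\ell$ is a positive integer which generates $(\Z/p^2)^\times$.

\section{Algebra}\label{algebra}

\subsection{Derivations in characteristic $p$}\label{derivations}

\begin{lemma}\label{cartier}
Let $E$ be a field of characteristic $p$, and let $D$ be a nonzero derivation of $E$ such that $E$ has finite degree over $\ker D$. Then there is $a\in E$ with $a^{p-1}Da\notin D(E)$.
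\end{lemma}

\begin{proof}
Every derivation $\delta$ of $E$ satisfies the classical identity (compare \cite{Hoc})
\begin{equation}\label{identity}
\delta^{p-1}(a^{p-1}\delta a)=a^{p-1}\delta^pa-(\delta a)^p.
\end{equation}
To see this, work in the ring $\Z[a,\delta a,\delta^2a,\dots]$. Expand $\delta^p(a^p)$ by the Leibniz rule, and group the terms under cyclic permutation of the $p$ factors. This gives
\[
p\,\delta^{p-1}(a^{p-1}\delta a)=\delta^p(a^p)\equiv p\,a^{p-1}\delta^pa+p!\,(\delta a)^p\pmod{p^2},
\]
and (\ref{identity}) follows on dividing by $p$.

Each $D_i=D^{p^i}$ is a derivation, and so kills $p$-th powers. Since $D^{p^{i+1}-1}=D_i^{p-1}D^{p^i-1}$, induction using (\ref{identity}) gives
\begin{equation}\label{iterated}
D^{p^i-1}(a^{p-1}Da)=a^{p-1}D_ia-(D_{i-1}a)^p\qquad(i\geq1).
\end{equation}

The $D_i$ lie in the finite-dimensional $E$-vector space of $(\ker D)$-linear endomorphisms of $E$. Let $t\geq1$ be least such that $D_0,\dots,D_t$ are linearly dependent over $E$, say $D_t+\sum_{i<t}c_iD_i=0$. The operator $\lambda=D^{p^t-1}+\sum_{i<t}c_iD^{p^i-1}$ vanishes on $D(E)$, and by (\ref{iterated})
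\[
-\lambda(a^{p-1}Da)=(D_{t-1}a)^p+\sum_{i=1}^{t-1}c_i(D_{i-1}a)^p.
\]
Suppose that this is zero for every $a$. Take $p$-th roots, and apply an $E$-linear retraction $E^{1/p}\to E$. The result is a linear relation among $D_0,\dots,D_{t-1}$ in which $D_{t-1}$ has coefficient $1$. This contradicts the choice of $t$.
\end{proof}

\subsection{Automorphisms of valuation rings}\label{valuation}

Let $L$ be a torsion-free $\Zl$-module with an automorphism $\psi$. Put
\[
C(L)=L/(\psi-1)L,\qquad B_r(L)=\{z\in L\mid p^{r-1}z\in(\psi-1)L+p^rL\}.
\]
We call $x\in L$ \emph{$r$-essential} if $(\psi-1)x=p^rz$ with $z\notin B_r(L)$. In that case the class $[z]\in C(L)$ satisfies
\begin{equation}\label{summand}
p^r[z]=0,\qquad p^{r-1}[z]\notin p^rC(L).
\end{equation}

Note that $pL\subset B_r(L)$, and that equivariant maps preserve $B_r$. Whether $x$ is $r$-essential depends only on $\psi$ modulo $p^{r+1}$. An $r$-essential element of an equivariant direct sum has an $r$-essential component.

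\begin{theorem}\label{dvr}
Let $\cO$ be a discrete valuation ring with maximal ideal $p\cO$, whose residue field $\cK$ is finitely generated over $\Fp$. Let $\psi$ be a ring automorphism of $\cO$ which has finite order $\nu$ on $\cK$, and suppose that $\psi^\nu$ is not the identity on $\cO/p^2$. Then $\cO$ contains an $r$-essential element for every $r\geq1$.
\end{theorem}

\begin{proof}
Let $\cK_r\subset\cK$ be the subfield of elements which have a lift $a$ with $(\psi-1)a\in p^r\cO$. Let $\cB_r=B_r(\cO)/p\cO$. Modulo $p^r$, the map $\psi-1$ commutes with multiplication by any such $a$, so $\cB_r$ is a $\cK_r$-subspace of $\cK$. Define the Bockstein
\[
d_r:\cK_r\longrightarrow\cK/\cB_r,\qquad d_r(\bar a)=\bar z\quad\text{where }(\psi-1)a=p^rz.
\]
This is well defined, because $z\in B_r(\cO)$ when $a\in p\cO$, and it is a derivation. We must show that $d_r\neq0$.

The image of $d_r$ is $\cB_{r+1}/\cB_r$, directly from the definitions. Its kernel is $\cK_{r+1}$: if $p^{r-1}z=(\psi-1)c+p^rc'$, then $(\psi-1)(a-pc)=p^{r+1}c'$. In particular $\cK_r^p\subset\cK_{r+1}$. As $\cK_r$ is finitely generated, it has finite degree over $\cK_{r+1}$.

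We claim that $\cK/\cB_r$ has dimension one over $\cK_r$. For $r=1$, the field $\cK_1$ is the fixed field of $\psi$. The $\cK_1$-linear endomorphism $\psi-1$ of the finite-dimensional space $\cK$ has one-dimensional kernel, so its cokernel $\cK/\cB_1$ is one-dimensional. If the claim holds for $r$, then $d_r$ is a $\cK_{r+1}$-linear map between spaces of the same finite dimension, with one-dimensional kernel. Its cokernel $\cK/\cB_{r+1}$ is then also one-dimensional, which proves the claim.

Next we show that $d_1\neq0$. The map $(\psi^\nu-1)/p$ induces a derivation of $\cK$, which is nonzero by hypothesis. If $d_1=0$, then every element of $\cK_1$ has a lift fixed modulo $p^2$, so this derivation vanishes on $\cK_1$. That is impossible, because $\cK/\cK_1$ is a finite separable extension.

Finally, suppose that $d_r\neq0$. By the claim we may regard $d_r$ as a derivation from $\cK_r$ to itself. Lemma \ref{cartier} gives $a$ with $\psi a=a+p^rz$ such that $\bar a^{p-1}d_r(\bar a)$ is not in the image of $d_r$. This means that $a^{p-1}z\notin B_{r+1}(\cO)$. Since $p$ is odd,
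\[
\psi(a^p)\equiv a^p+p^{r+1}a^{p-1}z\pmod{p^{r+2}},
\]
and hence $d_{r+1}(\bar a^p)\neq0$.
\end{proof}

\subsection{Tensor powers}\label{tensors}

A \emph{lattice} will mean a finitely generated free $\Zl$-module with an automorphism $\psi$, which acts diagonally on tensor products. The twist $L(j)$ is $L$ with $\psi$ replaced by $\ell^j\psi$.

Fix a nonzero lattice $V$ on which every eigenvalue of $\psi$ is an integer power of $\ell$. Put
\[
W=V\oplus\Zl(1),\qquad d=\rank W,\qquad R=\Sym(W^{\oplus d}).
\]
Let $\cO$ be the localization of the polynomial ring $R$ at the prime ideal $pR$, with the induced action of $\psi$.

\begin{lemma}\label{hypotheses}
The ring $\cO$ satisfies the hypotheses of Theorem \ref{dvr}.
\end{lemma}

\begin{proof}
The order $\nu$ of $\psi$ on the residue field is its order on $W/p$. It suffices to show that $\psi^\nu$ is not the identity on $W/p^2$, so suppose that it is. Then $\ell^\nu\equiv1\pmod{p^2}$, so $p$ divides $\nu$. Put $\gamma=\psi^{\nu/p}$. Then $\gamma\not\equiv1\pmod p$ and $\gamma^p\equiv1\pmod{p^2}$.

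As $p$ is odd, the binomial series gives a $p$-th root $\delta\in1+p\End(W\otimes\Z_p)$ of $\gamma^p$ which commutes with $\gamma$. The eigenvalues of $\gamma$ lie in $\Zl$ and have $p$-th powers congruent to $1$ modulo $p$, so they lie in $1+p\Zl$. The eigenvalues of $\gamma\delta^{-1}$ are therefore $p$-th roots of unity congruent to $1$ modulo $p$. For odd $p$ the only such root is $1$. Since $\gamma\delta^{-1}$ has finite order, it is the identity. Thus $\gamma=\delta\equiv1\pmod p$, a contradiction.
\end{proof}

We call a lattice $L$ \emph{admissible} if $L\otimes\cO$ has an $\cO$-basis of elements fixed by $\psi$. We call $x\in L$ \emph{generically $r$-essential} if $x\otimes1$ is $r$-essential in $L\otimes\cO$.

\begin{lemma}\label{admissible}
\leavevmode
\begin{enumerate}
\item The lattice $W$ is admissible. Admissibility is preserved by finite direct sums, tensor products, duals, equivariant direct summands and twists.
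\item If $f:L\to L'$ is an equivariant map of admissible lattices which is injective modulo $p$, then $f\otimes\cO$ has an equivariant $\cO$-linear left inverse.
\end{enumerate}
\end{lemma}

\begin{proof}
For $w\in W$, let $w^{(i)}\in R$ be its copy in the $i$-th summand of $W^{\oplus d}$. The map $W\otimes\cO\to\cO^d$ given by $w\otimes a\mapsto(aw^{(1)},\dots,aw^{(d)})$ is equivariant. Its determinant is that of a matrix of independent variables, which is a unit in $\cO$. So $W$ is admissible.

Sums, tensor products and duals are clear. An equivariant projection takes a fixed basis to a set of fixed generators of its image, and by Nakayama's lemma some subset of these is a basis. This deals with summands. In particular $\Zl(1)$ is admissible, which deals with twists.

For (2), the matrix of $f\otimes\cO$ with respect to fixed bases has fixed entries, and some maximal minor is a unit. Inverting the corresponding submatrix gives a left inverse with fixed entries.
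\end{proof}

Let $G=GL(W)$, as a group scheme over $\Zl$. By a $G$-module we mean a rational representation on a finitely generated free $\Zl$-module. Since $\psi\in G(\Zl)$, every $G$-module is a lattice. The next lemma is a form of a standard argument; see \cite{Hab,CPSK}.

\begin{lemma}\label{steinberg}
Let $\pi:A\to L$ be a surjection of $G$-modules. There are a $G$-module $P$ of the form $W^{\otimes n}\otimes\det^{-c}$, a $G$-invariant element $\eta\in P\setminus pP$, and a $G$-map $\sigma:L\to A\otimes P$ such that
\[
(\pi\otimes1)\sigma(u)=u\otimes\eta\qquad\text{for all }u\in L.
\]
\end{lemma}

\begin{proof}
For a dominant weight $\lambda$, write $\Delta(\lambda)$ for the Weyl module and $\nabla(\lambda)$ for the module induced from a Borel subgroup. We use three facts from \cite{Jan}; see II.3.18, II.4.5 and II.4.13 there, and II.B.3--B.4 for the integral versions.
\begin{itemize}
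\item[(a)] For $\lambda=(p^s-1)(d-1,d-2,\dots,0)$, the Steinberg module $\Delta(\lambda)\otimes\Fp$ is irreducible, and the canonical map $\Delta(\lambda)\to\nabla(\lambda)$ is an isomorphism.
\item[(b)] The higher derived functors of induction vanish on dominant weights (Kempf's theorem).
\item[(c)] $\Ext^1_G(\Delta(\lambda),\nabla(\lambda'))=0$ for all dominant $\lambda$ and $\lambda'$.
\end{itemize}

Put $Z=\Hom(L,\ker\pi)$. Take $\lambda$ as in (a), with $s$ so large that $\lambda+\mu$ is dominant for every weight $\mu$ of $Z$. Write $\Delta=\Delta(\lambda)$ and $\nabla=\nabla(\lambda)$. By the tensor identity and (b), $Z\otimes\nabla$ has a filtration with quotients $\nabla(\lambda+\mu)$. By (c), $\Ext^1_G(\Delta,Z\otimes\nabla)=0$, and so
\[
\Hom_G(\Delta,\Hom(L,A)\otimes\nabla)\longrightarrow\Hom_G(\Delta,\Hom(L,L)\otimes\nabla)
\]
is surjective. Identifying $\Delta$ with $\nabla$, we obtain a $G$-map $L\to A\otimes\Delta\otimes\Delta^*$ which lifts $u\mapsto u\otimes\mathrm{id}_\Delta$.

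It remains to embed $\Delta\otimes\Delta^*$ in a module $P$ as in the statement, injectively modulo $p$; then $\eta$ is the image of $\mathrm{id}_\Delta$. Let $w_1,\dots,w_d$ be a basis of $W$. Take the tensor product of $p^s-1$ copies of the antisymmetrization of $w_1\otimes\dots\otimes w_i$, for each $1\leq i<d$. This is a highest weight vector of weight $\lambda$ in $W^{\otimes|\lambda|}$, and it is nonzero modulo $p$. It defines a $G$-map $\Delta\to W^{\otimes|\lambda|}$, which is injective modulo $p$ by irreducibility. Finally, $\Delta^*\cong\nabla\otimes\det^{-c}\cong\Delta\otimes\det^{-c}$ for $c=(p^s-1)(d-1)$. So we may take $n=2|\lambda|$.
\end{proof}

\begin{theorem}\label{essential}
For every $r\geq1$, some lattice of the form $W^{\otimes n}(j)$ contains a generically $r$-essential element.
\end{theorem}

\begin{proof}
By Theorem \ref{dvr} and Lemma \ref{hypotheses}, there is an $r$-essential element $a_1/a_2\in\cO$, with $a_1\in R$ and $a_2\in R\setminus pR$. The element $\big(\prod_{i=0}^{\nu-1}\psi^ia_2\big)^{p^r}$ is a unit of $\cO$ which is fixed modulo $p^{r+1}$. Multiplying by it, we obtain an element of $R$ which is $r$-essential in $\cO$. Since $R\cap p^r\cO=p^rR$ and $\psi$ preserves degree, one of its homogeneous components is also $r$-essential in $\cO$. Thus there are $t\geq0$ and $a,z\in L=\Sym^t(W^{\oplus d})$ with
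\[
(\psi-1)a=p^rz,\qquad z\notin B_r(\cO).
\]

Apply Lemma \ref{steinberg} to the projection $\pi$ from $A=(W^{\oplus d})^{\otimes t}$ to $L$. As $\det\psi$ is a power of $\ell$, the lattice $P$ is a twist of a tensor power of $W$, so it is admissible. By Lemma \ref{admissible}(2), there is an equivariant $\cO$-linear map $\rho:P\otimes\cO\to\cO$ with $\rho(\eta\otimes1)=1$. The equivariant map
\[
A\otimes(P\otimes\cO)\longrightarrow\cO,\qquad u\otimes u'\longmapsto\pi(u)\rho(u'),
\]
sends $\sigma(z)\otimes 1$ to $z$. Hence $\sigma(z)\otimes 1\notin B_r(A\otimes P\otimes\cO)$. As $(\psi-1)\sigma(a)=p^r\sigma(z)$, the element $\sigma(a)$ is generically $r$-essential. The lattice $A\otimes P$ is a direct sum of copies of some $W^{\otimes n}(j)$, and one component of $\sigma(a)$ is the required element.
\end{proof}

\subsection{Free Lie algebras}\label{lie}

Let $\Lambda=\Fp[\beta^{\pm1}]$ with $|\beta|=2$. Let $U$ be a free graded $\Lambda$-module with a finite homogeneous basis, containing distinct elements $b$ and $v$ of degrees $q_1$ and $q_2$. Give the tensor algebra $T(U)$ the graded commutator, and let $\ad:T(U)\to\End(T(U))$ be the algebra map with $\ad(u)=[u,-]$ for $u\in U$. By the Jacobi identity, $\ad(\xi)=[\xi,-]$ for every Lie element $\xi$. Put
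\[
v_i=\ad(b)^i(v),\qquad |v_i|=iq_1+q_2.
\]

\begin{lemma}\label{injective}
Let $M\geq n\geq0$, and let $\cW$ be a set of words in the letters $v_0,\dots,v_{M-1}$, all of the same degree. Then the map
\[
\bigoplus_{w\in\cW}U^{\otimes n}\longrightarrow T(U),\qquad(u_w)\longmapsto\sum_w\ad(w)\ad(u_w)(v_M),
\]
is injective.
\end{lemma}

\begin{proof}
We use Lazard elimination. For each basis element $a\neq b$, put $a_i=\ad(b)^i(a)$. Order the monomials of each length lexicographically, with $b$ the largest letter. Then $a_i$ has leading monomial $b^ia$, and every monomial is uniquely a product of monomials $b^ia$ followed by a power of $b$. It follows that the $a_i$ freely generate a subalgebra $S$, and that $T(U)=\bigoplus_{j\geq0}Sb^j$.

Let $S'\subset S$ be generated by the $a_i$ with $i<M$. As $u_w$ has length $n\leq M$, we can write $u_w=\sum_js_{w,j}b^j$ with $s_{w,j}\in S'$. The image of $(u_w)$ is then
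\[
\sum_j\ad\Big(\sum_wws_{w,j}\Big)(v_{M+j})\in S.
\]
For $s\in S'$, the element $\ad(s)(v_{M+j})$ is $sv_{M+j}$ plus words which end in a generator of $S'$. So if the image is zero, then $\sum_wws_{w,j}=0$ for each $j$. The words of $\cW$ have equal degree, so none is a proper prefix of another. Since $S'$ is free, every $s_{w,j}$ is zero.
\end{proof}

We now count words. Let $\cW(D,M)$ be the set of words of degree $D$ in the letters $v_h,\dots,v_{M-1}$.

\begin{lemma}\label{count}
There is $\alpha>0$ with the following property. If $D$ is a sufficiently large multiple of $g$, and $M\geq h$ satisfies $\varphi^{(M-h)q_1}\geq2(D+1)/\alpha$, then
\[
|\cW(D,M)|\geq\tfrac12\alpha\varphi^D.
\]
\end{lemma}

\begin{proof}
Let $f(D)$ be the number of words of degree $D$ in all the letters $v_i$ with $i\geq h$. Then
\[
\sum_Df(D)t^D=\Big(1-\frac{t^k}{1-t^{q_1}}\Big)^{-1}=\frac{1-t^{q_1}}{1-t^{q_1}-t^k}.
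\]
The roots of $z^k-z^{k-q_1}-1$ of largest modulus are simple, and are the products of $\varphi$ with the $g$-th roots of unity \cite[Lemmas 2.2 and 2.3]{BH}. As a function of $t^g$, the series therefore has a simple pole at $\varphi^{-g}$ and no other pole of equal or smaller modulus. So there is $\alpha>0$ with $f(D)\geq\alpha\varphi^D$ for all large multiples $D$ of $g$.

The definition of $\varphi$ says that $\sum_{i\geq h}\varphi^{-|v_i|}=1$. By induction, $f(D)\leq\varphi^D$ for every $D$. The number of words of degree $D$ which contain a letter $v_i$ with $i\geq M$ is thus at most
\[
\sum_{i\geq M}\ \sum_{D'+D''=D-|v_i|}f(D')f(D'')\leq(D+1)\varphi^D\sum_{i\geq M}\varphi^{-|v_i|}=(D+1)\varphi^{D-(M-h)q_1}.
\]
By hypothesis this is at most $\frac12\alpha\varphi^D$.
\end{proof}

\section{Topology}\label{topology}

All spaces and spectra are localized at $p$, and the homology of a pointed space is reduced.

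\subsection{$K$-theory}

Let $K$ be periodic complex $K$-theory, with Bott class $\beta$. Let $\psi=\psi^\ell$ be the stable Adams operation, so that $\psi$ is multiplicative and $\psi\beta=\ell\beta$. Let $J$ be the fibre of $\psi-1:K\to K$. For each spectrum $E$ there is an exact sequence
\[
0\longrightarrow K_N(E)/(\psi-1)\longrightarrow J_{N-1}(E)\longrightarrow K_{N-1}(E).
\]
If $K_*(E)$ is torsion-free, the Hurewicz map to $J_*(E)$ therefore restricts to a natural homomorphism, the \emph{$e$-invariant}
\[
e:\Tors\pi_{N-1}(E)\longrightarrow C(K_N(E)).
\]
For a space, we define $e$ by first passing to the suspension spectrum.

Adams \cite{Ada} constructed a self-map of the mod $p^r$ Moore spectrum which acts on mod $p^r$ $K$-homology as a unit multiple of a positive power of $\beta$. We need the following theorem, which Bousfield deduced from Miller's calculation \cite{Mil}. The case of general $r$ follows from the case $r=1$ by induction.

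\begin{theorem}[{\cite[Section 4]{Bou}}]\label{bousfield}
For every spectrum $E$, the Hurewicz map $\pi_*(E;\Zpr)\to J_*(E;\Zpr)$ is the localization which inverts the Adams self-map. \qed
\end{theorem}

\begin{lemma}\label{realize}
Suppose that $K_*(E)$ is torsion-free, and that $x\in K_m(E)$ is fixed by $\psi$ modulo $p^r$. Then there are a multiple $j\geq 0$ of $(p-1)p^r$ and a class $\gamma\in\pi_{m+2j-1}(E)$ such that
\[
p^r\gamma=0,\qquad e(\gamma)=\big[p^{-r}(\psi-1)(\beta^jx)\big].
\]
\end{lemma}

\begin{proof}
The reduction of $x$ lifts to $J_m(E;\Zpr)$. By Theorem \ref{bousfield}, for a suitable multiple $j$ of $(p-1)p^r$, the reduction of $\beta^jx$ is the Hurewicz image of some $\xi\in\pi_{m+2j}(E;\Zpr)$.

Compare the cofibre sequences which define $J$ and mod $p^r$ coefficients. They show that some lift of the reduction of $\beta^jx$ to $J_{m+2j}(E;\Zpr)$ has Bockstein $\pm[p^{-r}(\psi-1)(\beta^jx)]$. Any two lifts differ by a class from $K_{m+2j+1}(E;\Zpr)$, where the Bockstein vanishes because $K_*(E)$ is torsion-free. So all lifts have this Bockstein, and we take $\gamma$ to be the Bockstein of $\pm\xi$.
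\end{proof}

\subsection{Loop spaces of co-$H$-spaces}

Let $Y$ be as in Theorem \ref{main}, and put $F=\Sigma^{-1}\Sigma^\infty Y$. Since the homology of $F$ is torsion-free, $V_*=K_*(F)$ is a free $K_*$-module of finite rank.

As $Y$ is a co-$H$-space, the evaluation map $\Sigma\Omega Y\to Y$ has a section $\mu$ \cite{Gan}. This gives a stable map $\iota:F\to\Sigma^\infty\Omega Y$. By Berstein's theorem \cite{Ber}, the algebra $H_*(\Omega Y_+;\Fp)$ is a tensor algebra, and the homology suspension identifies its indecomposables with $\widetilde H_{*+1}(Y;\Fp)$. It is therefore freely generated by the image of $\iota_*$. Multiplying copies of $\iota$ gives a mod $p$ homology equivalence
\begin{equation}\label{splitting}
\bigvee_{n\geq0}F^{\wedge n}\longrightarrow\Sigma^\infty\Omega Y_+,
\end{equation}
which is an equivalence because both sides are connective and of finite type. Thus $K_*(\Omega Y_+)$ is the tensor algebra $T(V_*)$ over $K_*$, and $\psi$ preserves each $V_*^{\otimes n}=K_*(F^{\wedge n})$.

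Let $I$ be the augmentation ideal. We say that $\xi\in T(V_*)$ has \emph{leading term} $\xi_0\in V_*^{\otimes n}$ if $\xi-\xi_0\in I^{n+1}$. We allow $\xi_0=0$.

\begin{lemma}\label{commutator}
Let $c:\Omega Y\wedge\Omega Y\to\Omega Y$ be the commutator map. If the leading terms of $\xi,\xi'\in I$ are Lie elements $\xi_0,\xi_0'$, then $c_*(\xi\otimes\xi')$ has leading term $[\xi_0,\xi_0']$.
\end{lemma}

\begin{proof}
The coproduct and the antipode $\chi$ of the Hopf algebra $K_*(\Omega Y_+)$ respect the $I$-adic filtration. The associated graded Hopf algebra is $T(V_*)$ with $V_*$ primitive, so Lie elements are primitive in it. The map $c_*$ is given by
\[
\xi\otimes\xi'\longmapsto\sum\pm\,\xi_{(1)}\xi'_{(1)}\chi(\xi_{(2)})\chi(\xi'_{(2)}).
\]
This respects the filtration, and on primitive elements the formula reduces to the graded commutator.
\end{proof}

Give $Y$ a $p$-local cell structure with one cell for each element of a homology basis. Let $Y'=S^{q_1+1}\cup e^{q_2+1}$ be a subcomplex formed by two lowest cells. Choose a basis $b\in V_{q_1}$, $v\in V_{q_2}$ of $K_*(\Sigma^{-1}\Sigma^\infty Y')$, with $b$ the class of the bottom cell. This extends to a homogeneous basis of $V_*$. As before, put $v_i=\ad(b)^i(v)$.

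\begin{lemma}\label{spheres}
For each $i\geq h$ there is $y_i\in\pi_{iq_1+q_2}(\Omega Y)$ whose $K$-theory Hurewicz image has leading term $v_i$.
\end{lemma}

\begin{proof}
Let $y\in\pi_{q_1}(\Omega Y)$ be adjoint to the bottom cell of $Y'$. By the Hurewicz theorem, $\mu$ restricts to $\Sigma y$ on that cell, so $y$ has Hurewicz image $b$.

We have $\ad(y)^h(y)=0$ for the Samelson product. Indeed, if $q_1$ is even then $2[y,y]=0$. If $q_1$ is odd, then $u=[y,y]$ has even degree, and the Jacobi identity gives $\ad(y)^2(u)=\frac12[u,u]=0$.

Let $\theta:\Sigma^{hq_1}\Omega Y\to\Omega Y$ be the iterated Samelson product $\ad(y)^h(\mathrm{id})$, and consider the composite
\[
\Sigma^{hq_1-1}Y'\xrightarrow{\ \Sigma^{hq_1-1}\mu\ }\Sigma^{hq_1}\Omega Y\xrightarrow{\ \theta\ }\Omega Y.
\]
On the bottom cell it is $\pm\ad(y)^h(y)=0$, so it factors through the pinch map to $S^{hq_1+q_2}$. By Lemma \ref{commutator}, the composite sends the suspension of $v$ to an element with leading term $\pm v_h$. The pinch map sends the suspension of $v$ to a generator. After multiplying by a unit we obtain $y_h$, and we then set $y_{i+1}=\pm[y,y_i]$.
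\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem \ref{main}]
Apply Subsection \ref{tensors} to the lattice $V=K_0(F)\oplus K_1(F)$. The cell filtration shows that the eigenvalues of $\psi$ on $V$ are powers of $\ell$. By the K\"unneth theorem, $K_m(F^{\wedge n})$ is a direct sum of twists of tensor products of copies of $K_0(F)$ and $K_1(F)$. It is therefore admissible, by Lemma \ref{admissible}(1). Conversely, every twist of such a tensor product is an equivariant summand of some $K_m(F^{\wedge n})$ with $n\geq0$.

We first choose the initial class. By Theorem \ref{essential}, some lattice $L=K_m(F^{\wedge n})$ contains a generically $r$-essential element $x$. When $(p-1)p^r$ divides $j$, multiplication by $\beta^j$ commutes with $\psi$ modulo $p^{r+1}$, so $\beta^jx$ is also generically $r$-essential. After increasing $m$, Lemma \ref{realize} thus gives $\gamma\in\pi_{m-1}(F^{\wedge n})$ and $z\in L$ with
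\[
p^r\gamma=0,\qquad e(\gamma)=[z],\qquad z\otimes1\notin B_r(L\otimes\cO).
\]
The integers $m$ and $n$ are now fixed. If the homology of $Y$ is concentrated in odd degrees, then $m$ is even, since $L\neq0$.

Next we form Samelson products. Let $M\geq\max(n,h)$ satisfy $|v_M|>m$. By the Freudenthal theorem, the stable class $\iota^{\wedge n}\circ\gamma$ is represented by
\[
\gamma'\in\pi_{m-1+|v_M|}\big((\Omega Y)^{\wedge n}\wedge S^{|v_M|}\big)\qquad\text{with }p^r\gamma'=0.
\]
Let $D>0$, and write $\cW=\cW(D,M)$ and $N=D+m+|v_M|$. For $w=v_{i_1}\cdots v_{i_t}\in\cW$, let
\[
\omega_w=\ad(y_{i_1})\cdots\ad(y_{i_t})\ad(\mathrm{id})^n(y_M):S^D\wedge(\Omega Y)^{\wedge n}\wedge S^{|v_M|}\longrightarrow\Omega Y
\]
be the iterated Samelson product. Put
\[
\gamma_w=\omega_w\circ\Sigma^D\gamma'\in\pi_{N-1}(\Omega Y)=\pi_N(Y).
\]
Then $p^r\gamma_w=0$. The maps $\iota^{\wedge n}$ and $\omega_w$ induce an equivariant map $f_w:L\to K_N(\Omega Y)$. By Lemmas \ref{commutator} and \ref{spheres} and the naturality of $e$, after adjusting the signs of $f_w$ and $\gamma_w$ we have that
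\begin{itemize}
\item $f_w(u)$ has leading term $\ad(w)\ad(u)(v_M)$ for every $u\in L$, and
\item $e(\gamma_w)=[f_w(z)]$.
\end{itemize}

We claim that $f=\sum_wf_w:L^{\oplus\cW}\to K_N(\Omega Y)$ is injective modulo $p$. Suppose that $\sum_wf_w(u_w)\equiv0$ with some $u_w\not\equiv0$. Among the words $w$ with $u_w\not\equiv0$, keep those of least tensor length. Their leading terms must sum to zero modulo $p$. This contradicts Lemma \ref{injective}, applied to $U=V_*/p$.

The image of $f$ lies in $\bigoplus_{j\leq j_0}K_N(F^{\wedge j})$ for some $j_0$. By (\ref{splitting}), this is an admissible equivariant summand of $K_N(\Omega Y)$. Lemma \ref{admissible}(2) now gives an equivariant map $K_N(\Omega Y)\to(L\otimes\cO)^{\oplus\cW}$ which sends $f_w(z)$ to $z\otimes1$ in the $w$-th coordinate. Write $\Pi=\Tors\pi_N(Y)$. Composing with the $e$-invariant, we obtain homomorphisms
\[
(\Zpr)^{\oplus\cW}\xrightarrow{\ (\gamma_w)\ }\Pi\longrightarrow C(L\otimes\cO)^{\oplus\cW},
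\]
whose composite sends the $w$-th generator to $[z\otimes1]$ in the $w$-th coordinate.

By (\ref{summand}), this composite remains injective after the target is reduced modulo $p^r$. Hence $(\Zpr)^{\oplus\cW}\to\Pi/p^r\Pi$ is injective. It splits, because $\Zpr$ is self-injective. So $(\Zpr)^{\oplus\cW}$ is a direct summand of $\Pi$, and therefore of $\pi_N(Y)$. We have shown that
\begin{equation}\label{bound}
\rank_{\Zpr}(\pi_N(Y))\geq|\cW(D,M)|,\qquad D=N-m-|v_M|.
\end{equation}

It remains to choose $M$. Let $N\equiv m\pmod g$ be large, and let $M$ be the least integer with $\varphi^{(M-h)q_1}\geq2(N+1)/\alpha$, where $\alpha$ is given by Lemma \ref{count}. Then $M$ tends to infinity with $N$, so the conditions imposed on $M$ above are satisfied. Since $|v_M|=k+(M-h)q_1$, minimality gives
\[
\varphi^{|v_M|}<2\varphi^{k+q_1}(N+1)/\alpha.
\]
In particular $D=N-m-|v_M|$ is a large multiple of $g$, and $D\leq N$. By (\ref{bound}) and Lemma \ref{count},
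\[
\rank_{\Zpr}(\pi_N(Y))\geq\frac{\alpha}{2}\,\varphi^{N-m-|v_M|}\geq\frac{\alpha^2\varphi^{-m-k-q_1}}{4(N+1)}\,\varphi^N.
\]
This proves the theorem.
\end{proof}

\begin{remark}\label{constants}
The proof shows that one may take
\[
\kappa=\tfrac18\alpha^2\varphi^{-m-k-q_1},\qquad N_0\equiv m\pmod g.
\]
The constants $\alpha$, $\varphi$ and $k$ depend only on $q_1$ and $q_2$. Thus $\kappa$ depends on $p$, on $r$ and on the higher cells of $Y$ only through the degree $m$ of the initial class, for which we have not given a bound. We do not claim that $\varphi$ is the optimal base, since the words which we count use only two cells of $Y$.
\end{remark}

\end{document}
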